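# Extended ground states and soliton thresholds in quasiperiodic lattices with fractional diffraction

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a rigorous analysis of the lowest states of the one-dimensional fractional nonlinear Schrödinger equation with a quasiperiodic lattice. For Lévy index α ≤ 1, a bichromatic lattice fails to localize the linear ground state, however deep it is. That state is a smooth quasiperiodic wave bounded away from zero. The value α = 1 is sharp: for 1 < α < 2 a deep lattice has a localized ground state, whose norm beyond distance R scales as $R^{2-2\alpha}$. At every depth, stable fundamental solitons exist at arbitrarily weak attraction if and only if α > 1. Above a finite threshold they also exist for α = 1 and, in deep lattices, for 1/2 < α < 1. With three deep sublattices, localization is restored and the threshold disappears for all α > 1/2.

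## I. Introduction

The purpose of this paper is to determine when a quasiperiodic lattice can localize the lowest mode of a wave with fractional diffraction, and what follows for solitons.

Fractional diffraction, characterized by the Lévy index (LI) α, originates in the quantum mechanics of Lévy flights [1] and has been taken up in nonlinear optics [2]. Pavlyshynets, Salasnich, Malomed and Yakimenko [3] combined it with a bichromatic lattice and a cubic nonlinearity. Using Gaussian trial functions and simulations, they mapped the existence and stability of solitons associated with low-lying modes of Anderson localization (AL). They found that the peaks narrow as α decreases, and they regarded attractive solitons with α ≤ 1 as unstable against collapse. These methods cannot decide whether the underlying linear mode is localized on the infinite line.

For ordinary diffraction the ground state changes character with the lattice depth. Kozlov [4] constructed a positive quasiperiodic ground state for weak potentials, and Ref. [5] treats discrete analogues. Such a state fails to exist in deep bichromatic lattices (see the review [6]), where the low-energy spectrum is pure point for almost every phase [7].

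For discrete chains with power-law hopping, numerical studies show mobility edges [8,9]. Deng *et al.* [8] noted that some ergodic states survived at very large amplitudes when the hopping decayed more slowly than $r^{-2}$, which corresponds to α < 1. Rigorous work on such chains has concentrated on localization at small hopping [10,11]. We know of no published theorem that gives an extended fractional ground state at arbitrary depth.

Our main result is such a theorem. It holds in the continuum, for every smooth two-frequency potential, and includes the critical value α = 1. We then prove that this value is sharp and derive the existence and stability of the fundamental solitons. Excitation thresholds [12] and the arrest of collapse by a lattice [13] are familiar for periodic media. Here the threshold survives quasiperiodic disorder of any strength.

Section II defines the model. Section III treats stationary states, Sec. IV treats stability, and Sec. V concludes. The localization proof is in the Appendix.

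## II. The model

We use the equation of Ref. [3], with $0<\alpha\le2$ and norm $N=\|\Psi\|^2=1$:

$$
i\Psi_t=H\Psi+g|\Psi|^2\Psi,\qquad H=\tfrac12(-\partial_x^2)^{\alpha/2}+V, \tag{1}
$$

$$
V(x)=\sum_{j=1}^d A_j\sin^2(k_jx/2),\qquad A_j>0,\quad k_j>0,\quad d\ge2 . \tag{2}
$$

We write $A_j=Aa_j$ with fixed $a_j$, call $A$ the depth, and set $B=A^{1/(2+\alpha)}$. Unless stated otherwise, $k$ is badly approximable:

$$
|k\cdot n|\ge c|n|^{-(d-1)},\qquad 0\ne n\in\mathbb Z^d . \tag{3}
$$

Here $|n|$ is the maximum norm, and $c,C$ denote positive constants that may change from line to line. The lattice of Ref. [3] has $d=2$ and $k_2/k_1=\sqrt5-1$, so it satisfies (3). An example with $d=3$ is $k=(1,2^{1/3},4^{1/3})$. We call $k$ Diophantine if (3) holds with some exponent in place of $d-1$.

Let $E_0=\inf\operatorname{spec}H$. The kinetic energy, linear excess energy, form factor and total energy are

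$$
T=\tfrac12\langle f,(-\partial_x^2)^{\alpha/2}f\rangle,\quad Q=\langle f,(H-E_0)f\rangle,\quad \chi=\int|f|^4,\quad E=\langle f,Hf\rangle+\tfrac g2\chi .
$$

For α < 2, put $J(z)=c_\alpha|z|^{-1-\alpha}$ and $\Gamma_f(z)=\langle f,f(\cdot+z)\rangle$. With the appropriate $c_\alpha>0$,

$$
T[f]=\int J(z)\left[\|f\|^2-\operatorname{Re}\Gamma_f(z)\right]dz . \tag{4}
$$

If $\varphi>0$ solves $H\varphi=\lambda\varphi$, the ground-state representation [14] reads

$$
\langle f,(H-\lambda)f\rangle=\frac12\iint J(x-y)\varphi(x)\varphi(y)\left|\frac{f(x)}{\varphi(x)}-\frac{f(y)}{\varphi(y)}\right|^2dx\,dy . \tag{5}
$$

For α > 1/2 we also use the Gagliardo–Nirenberg inequality, whose best constant $K$ is attained [15]:

$$
\chi\le K\,T^{1/\alpha}N^{2-1/\alpha}. \tag{6}
$$

## III. Stationary states

### A. The extended ground state for α ≤ 1

**Result 1.** *Let $0<\alpha\le1$ and $V(x)=W(\theta_1+k_1x,\theta_2+k_2x)$, where $W$ is any real $C^\infty$ function on the torus $\mathbb T^2$ and the phases are arbitrary. Assume (3); for α < 1 it suffices that $k$ be Diophantine. Then there is a strictly positive $\Phi\in C^\infty(\mathbb T^2)$ such that $\varphi(x)=\Phi(\theta+kx)$ solves $H\varphi=E_0\varphi$. Moreover,*

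$$
c\,T[f/\varphi]\le Q[f]\le C\,T[f/\varphi], \tag{7}
$$

*and $E_0$ has no square-integrable eigenfunction.*

No smallness of $W$ is assumed. The mechanism is a competition at distance $z$. An almost-period of that length detunes a state by only $z^{-2}$, while Lévy flights couple the two copies with strength $z^{-1-\alpha}$. The proof has four steps.

We regularize the problem on the torus, with normalized measure:

$$
\mathcal H_\nu=\tfrac12|k\cdot\nabla|^\alpha-\nu\Delta+W,\qquad 0<\nu\le1 .
$$

This operator has a lowest eigenvalue $E_\nu\in[\min W,\max W]$. Put $\mathcal Q[F]=\langle F,(\mathcal H_\nu-E_\nu)F\rangle\ge0$ and $\Gamma_F(z)=\langle F,F(\cdot+kz)\rangle$. Equation (4) and the inequality $|\nabla|F||\le|\nabla F|$ give

$$
\mathcal Q[F]\ge\mathcal Q[F]-\mathcal Q[|F|]\ge\int J(z)\left[\Gamma_{|F|}(z)-\operatorname{Re}\Gamma_F(z)\right]dz . \tag{8}
$$

The integrand is nonnegative. Hence we may choose a ground state $\Phi_\nu\ge0$ with mean 1. Its Fourier coefficients then obey $|u_n|\le1$. All constants below are independent of ν.

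**Step 1: low-energy states recur at almost-periods.** This step holds for all α < 2. Let $q_j$ be the continued-fraction denominators of $k_2/k_1$, and let $z_j=2\pi q_j/k_1$. We discard finitely many $j$ so that the $z_j$ are large. Then $kz_j$ lies within $C/z_j$ of $2\pi\mathbb Z^2$.

We claim that there are numbers $t_j=c\min(1,z_j^{1-\alpha})\le1$ such that

$$
F\ge0,\quad\|F\|=1,\quad\mathcal Q[F]\le t_j^2z_j^{-2}\quad\Longrightarrow\quad\Gamma_F(z_j)\ge t_j/64 . \tag{9}
$$

The kinetic energy of such an $F$ is bounded, and $1-\cos\xi\le2|\xi|^\alpha$. Therefore

$$
\|F(\cdot+ky)-F\|^2\le C|y|^\alpha . \tag{10}
$$

In particular, $\Gamma_F(y)\ge1/2$ on a fixed interval $|y|\le y_0$.

Let $F_\pm=F(\cdot\pm kz_j)$. The quantity $\mathcal Q[F_+]+\mathcal Q[F_-]-2\mathcal Q[F]$ is the average of a second difference of $W$, so it is at most $Cz_j^{-2}$. Since $\mathcal Q[F_-]\ge0$, we get $\mathcal Q[F_+]\le Cz_j^{-2}$. With $t=t_j$, the function $U=F-tF_+$ thus satisfies

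$$
\mathcal Q[U]\le2\mathcal Q[F]+2t^2\mathcal Q[F_+]\le Ct^2z_j^{-2}.
$$

The positive and negative parts of $U$ are $F-m$ and $tF_+-m$, where $m=\min(F,tF_+)$. Note that $\|m\|^2\le t\Gamma_F(z_j)$. For $z=-z_j+y$ with $|y|\le y_0$,

$$
\tfrac12\left[\Gamma_{|U|}(z)-\Gamma_U(z)\right]\ge\langle F-m,(tF_+-m)(\cdot+kz)\rangle\ge t\Gamma_F(y)-2\|m\| .
$$

Inserting this in (8) gives

$$
t/2-2\sqrt{t\,\Gamma_F(z_j)}\le C_1t^2z_j^{\alpha-1},
$$

where $C_1\ge1$ does not depend on $t$. The choice $t_j=\min(1,z_j^{1-\alpha})/(4C_1)$ makes the right side at most $t/4$, which proves (9).

**Step 2: states without small wave numbers cost energy.** Now let α ≤ 1. We claim that for every $\Lambda$ there is $\delta_\Lambda>0$ such that, for $\delta\le\delta_\Lambda$,

$$
F_n=0\ \text{whenever}\ |k\cdot n|<\delta\quad\Longrightarrow\quad\mathcal Q[F]\ge\Lambda\delta^{1+\alpha}\|F\|^2 . \tag{11}
$$

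Suppose instead that $\|F\|=1$ and $\mathcal Q[F]<\Lambda\delta^{1+\alpha}$. The Fejér kernel $w(z)=4\sin^2(z/2)/z^2$ obeys $w(z)\le4|z|^{-1-\alpha}$, and its Fourier transform vanishes outside $(-1,1)$. Hence $\int w(\delta z)\Gamma_F(z)\,dz=0$, and (8) gives

$$
\int w(\delta z)\Gamma_{|F|}(z)\,dz\le\frac4{c_\alpha}\delta^{-1-\alpha}\mathcal Q[F]<\frac{4\Lambda}{c_\alpha}.
$$

On the other hand, $\mathcal Q[|F|]\le\mathcal Q[F]$ is small. For any integer $l$, once δ is small enough, (9) applies to $|F|$ at the first $l$ almost-periods. Because α ≤ 1, the bound $t_j/64$ does not depend on $j$.

By (10), $\Gamma_{|F|}\ge c$ on $l$ disjoint intervals of a fixed length. On them $w(\delta z)\ge1/2$ for small δ. The integral is therefore at least $cl$, which is a contradiction for large $l$.

**Step 3: the Fourier coefficients decay rapidly.** Let $h:\mathbb Z^2\to[0,1]$ be supported in $0<|n|\le L$ and have Lipschitz constant $1/\ell$. Let $S$ be the set of sites within distance $\ell$ of a site where $h$ takes a different value. The eigenvalue equation gives the IMS localization formula [16],

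$$
\mathcal Q[hu]=-\tfrac12\sum_{n,n'}W_{n-n'}(h_n-h_{n'})^2\,\bar u_nu_{n'} .
$$

We split the sum at $|n-n'|=\ell$ and use $|u_n|\le1$ and the smoothness of $W$. For every ρ this gives

$$
\mathcal Q[hu]\le C\ell^{-2}\sum_{n\in S}|u_n|^2+C_\rho L^2\ell^{-\rho}. \tag{12}
$$

Assume (3), and let $b_i$ be the sum of $|u_n|^2$ over the shell $2^i\le|n|<2^{i+1}$. Take $h=1$ on this shell, falling to zero over a distance $\ell=2^{i-2}$. Then (11) applies with $\delta=c2^{-i}$, and $\delta^{1+\alpha}\ge\delta^2$.

Fix $\rho\ge3$ and choose Λ large. For all $i$ beyond some $i_0$, Eqs. (11) and (12) yield

$$
b_i\le2^{-\rho-1}(b_{i-1}+b_{i+1})+2^{-i\rho}.
$$

We also know that $b_i\le C4^i$. Compare $b_i$ with $\tilde b_i=D2^{-i\rho}+\epsilon2^{i\rho}$, where $\epsilon>0$. For large $D$ this sequence satisfies the reverse inequality and exceeds $b_i$ at $i_0$. It also exceeds $b_i$ for all large $i$. So $b_i-\tilde b_i$ cannot have a positive maximum. Letting $\epsilon\to0$ gives $b_i\le D2^{-i\rho}$ for $i\ge i_0$.

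Now let α < 1, with $k$ only Diophantine. Continued fractions give $|k\cdot n|\ge k_1/(2q_j)$ for $0<|n|<q_j$. Take $\ell=q_j^\beta$ with $(1+\alpha)/2<\beta<1$.

By (11) and (12), the squared norm of $u$ on an annulus inside $0<|n|<q_j$ is at most $Cq_j^{1+\alpha-2\beta}$ times its squared norm on the annulus widened by $2\ell$ on each side, up to an error $O(q_j^{-\rho})$. Start from $Z_j=\{q_j/3\le|n|\le2q_j/3\}$ and iterate a fixed number of times. This shows that $\sum_{Z_j}|u_n|^2=O(q_j^{-\rho})$ for every ρ.

Next take $h=1$ on $q_{j-1}/2\le|n|\le q_j/2$, with $\ell=q_{j-1}/20$. Then $S\subset Z_{j-1}\cup Z_j$. The Diophantine condition bounds $q_j$ by a power of $q_{j-1}$. Hence (11) and (12) give the same rapid decay on this whole region.

**Step 4: removing the regularization.** By Step 3, along a sequence $\nu\to0$ we have $\Phi_\nu\to\Phi$ in $C^\infty$ and $E_\nu\to\lambda$. The limit is nonnegative, has mean 1, and solves $(\tfrac12|k\cdot\nabla|^\alpha+W)\Phi=\lambda\Phi$.

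At a zero θ of Φ, this equation reads $\int J(z)\Phi(\theta+kz)\,dz=0$. Then Φ would vanish on a dense line, which is impossible. So Φ is strictly positive.

By (5), $\langle f,(H-\lambda)f\rangle$ is comparable to $T[f/\varphi]$. Choosing $f/\varphi$ to be a bump of growing width shows that $\lambda=E_0$, which proves (7). Finally, $Q[f]=0$ forces $f/\varphi$ to be constant, so a nonzero such $f$ is not square-integrable. ∎

For $1/2<\alpha\le1$, applying (6) to $f/\varphi$ shows that every normalized state obeys

$$
\chi\le C\,Q^{1/\alpha}. \tag{13}
$$

Thus any state whose linear energy approaches $E_0$ must spread out.

### B. The localized ground state

**Result 2.** *Let $V$ be given by (2) and (3), put $s=1/(d-1)$, and let $s<\alpha\le2$. For all sufficiently large depths, $H$ has a positive normalized eigenfunction $\psi_0$ at $E_0$, with*

$$
\int_{|x|>R}\psi_0^2\,dx\le CR^{-2(\alpha-s)} .
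$$

*For $d=2$ and $1<\alpha<2$, the integral is also at least $cR^{2-2\alpha}$ for large $R$.*

Existence and the upper bound are proved in the Appendix. For the lower bound, Step 1 applies word for word on the line, with $Q$ in place of $\mathcal Q$. Since $Q[\psi_0]=0$,

$$
cz_j^{1-\alpha}\le\Gamma_{\psi_0}(z_j)\le2\|\psi_0\|_{L^2(|x|>z_j/2)} .
$$

Under (3) the ratios $z_{j+1}/z_j$ are bounded, so the bound extends to all large $R$. ∎

Thus α = 1 is the exact boundary for two sublattices. For $1<\alpha<2$ the localized mode has infinite mean-square width. With three sublattices, deep lattices localize the ground state for every α > 1/2.

### C. Nonlinear states

Consider stationary solutions $\Psi=e^{-i\mu t}\psi$ with ψ bounded, normalized and in $H^{\alpha/2}$. We call ψ nodeless if $\psi\ge0$.

**Result 3.** *(a) For $g>0$ and any α, there is no nodeless solution, and no solution is a local minimum of $E$ at fixed norm.*

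*(b) For $g<0$, under the assumptions of Result 1, every nodeless solution satisfies $|g|\,\|\psi\|_\infty^{2(1-\alpha)}\ge c$.*

Every solution has $\mu=E_0+Q[\psi]+g\chi$. Choose a normalized, compactly supported $f$ with $Q[f]$ arbitrarily small. Let $f_n$ be its translates by almost-periods tending to infinity, so that $Q[f_n]\to Q[f]$.

By the Perron–Frobenius principle, a nodeless ψ is the ground state of $H+g\psi^2$. Testing this operator on $f_n$ gives $\mu\le E_0$. This is impossible for $g>0$.

For any solution, the norm of $\sqrt{1-t}\,\psi+\sqrt t f_n$ tends to 1 as $n\to\infty$. Its energy tends to

$$
E[\psi]-t\,(\mu-E_0-Q[f])+O(t^2).
$$

For $g>0$ this is below $E[\psi]$ when $t$ and $Q[f]$ are small, which proves (a).

For $g<0$, the inequality $\mu\le E_0$ means $Q[\psi]\le|g|\chi$. At α = 1, Eq. (13) gives $|g|\ge c$. For α < 1, Eq. (7) and the Sobolev and Hölder inequalities give

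$$
\|\psi\|_{2/(1-\alpha)}^2\le CQ[\psi]\le C|g|\,\|\psi\|_{2/(1-\alpha)}^2\|\psi\|_\infty^{2(1-\alpha)} .
$$

This proves (b). ∎

Part (a) shows that exact counterparts of the repulsive in-phase profiles of Ref. [3] must have nodes. Their observed robustness cannot be explained by a local energy minimum.

## IV. Dynamics of solitons

We now take the lattice (2), with $g=-G<0$ and $1/2<\alpha\le2$. By (6), normalized states obey $E\ge T-\tfrac12GK\,T^{1/\alpha}$.

For α < 1, this lower bound has a barrier of height $(1-\alpha)M$ at $T=M$, where

$$
M=(2\alpha/GK)^{\alpha/(1-\alpha)} .
$$

For α ≥ 1 we put $M=\infty$. A *fundamental soliton* is a minimizer of

$$
E_{\min}=\inf\{E[\psi]:\ N=1,\ T<M\}.
$$

Minimization behind such a barrier is an established device [17]. Let $\mathcal M$ be the set of minimizers.

We call $\mathcal M$ *stable* if solutions that start close to it in $H^{\alpha/2}$ remain close. This refers to solutions that are continuous in $H^{\alpha/2}$ and conserve $N$ and $E$, for as long as they exist. For α > 1, all finite-energy data generate such solutions for all times. Closeness is measured without translations, so the soliton stays pinned.

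**Result 4.** *Fundamental solitons exist in the following cases.*

1. *For $1<\alpha\le2$, they exist at every depth and for every $G>0$.*
2. *For α = 1 and $d=2$, let $G_T=2/K$ be the critical collapse value. At every depth there is $G_*\in(0,G_T)$ such that they exist for $G_*<G<G_T$. None exists for $G<G_*$ or $G\ge G_T$.*
3. *For $1/2<\alpha<1$ and $d=2$, at every depth none exists below some positive value of $G$. In deep lattices they exist for $C/B<G<cB^{\alpha-1}$, with $c,C$ independent of the depth.*
4. *Whenever Result 2 applies, they exist for all sufficiently small $G>0$. This includes deep lattices with $d=3$ and any α > 1/2.*

*In all these existence ranges, $\mathcal M$ is compact and stable. Its elements are even and nodeless, up to a constant phase.*

We first show that existence, compactness, symmetry and stability follow from the conditions

$$
E_{\min}<E_0,\qquad E_{\min}<(1-\alpha)M\ \text{ if }\alpha<1,\qquad G<G_T\ \text{ if }\alpha=1 . \tag{14}
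$$

**Compactness up to translations.** We follow the method of Cazenave and Lions [18]. By (6) or the constraint $T<M$, a minimizing sequence is bounded in $H^{\alpha/2}$. Since $E_{\min}<E_0$, its form factor stays away from zero.

After translations and passage to a subsequence, it therefore converges weakly to some $\psi\ne0$. The translated potentials converge uniformly to a lattice $\tilde V$ with shifted phases. The corresponding energy $\tilde E$ has the same infimum.

Let $0<N[f]<1$ and $T[f]\le M$. If $T<MN$, then

$$
\tilde E[f]=N\tilde E[f/\sqrt N]+\tfrac G2(N^{-1}-1)\chi>NE_{\min}.
$$

If $MN\le T\le M$, which requires α < 1, then (6) gives $\tilde E\ge(1-\alpha)T>NE_{\min}$.

By the Brezis–Lieb lemma, $N$, $T$ and $\tilde E$ split asymptotically between ψ and the remainder. The strict inequalities above force $N[\psi]=1$. The second condition in (14) excludes $T[\psi]=M$. Hence ψ is a minimizer for $\tilde V$, and the convergence is strong.

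**Pinning at the origin.** We use the Fourier rearrangement of Lenzmann and Sok [19]. Let $\psi^\#$ be the function with Fourier transform $v=|\hat\psi|$. It has the same $N$ and $T$ as ψ. The triangle inequality in Fourier space gives

$$
\chi[\psi]\le\chi[\psi^\#],\qquad \int\cos(k_jx+\theta_j)|\psi|^2\le\int\cos(k_jx)|\psi^\#|^2 .
$$

So $\psi^\#$ is a minimizer for the original $V$, and $\mathcal M$ is not empty.

Now take any $\psi\in\mathcal M$. Comparison with $|\psi|$ shows that ψ is nonnegative up to a constant phase, so $v$ is even. The Euler–Lagrange equation for $\psi^\#\in\mathcal M$ is

$$
\Big(\tfrac12|p|^\alpha+\tfrac12\sum_jA_j-\mu\Big)v=\sum_j\frac{A_j}4\left[v(p+k_j)+v(p-k_j)\right]+\frac{G}{4\pi^2}\,v*v*v .
$$

Thus $v>0$ almost everywhere on the nonempty open set where $v*v*v>0$. Since $v*v>0$ near zero, this set contains its own translates by a fixed interval around zero. It is therefore the whole line.

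The equality $\chi[\psi]=\chi[\psi^\#]$ now forces the phase factor $\beta=\hat\psi/v$ to make $\beta(p)\beta(p')$ a function of $p+p'$, almost everywhere. Integrating against a test function in $p'$ shows that β is smooth. Differentiating then gives $\beta=e^{i(\gamma-py)}$.

Equality of the potential energies requires $\cos k_jy=1$ for all $j$, so $y=0$. Hence $\psi=e^{i\gamma}\psi^\#$. Since $|\hat\psi|$ is unaffected by translations, compactness up to translations now implies that $\mathcal M$ is compact.

**Stability.** Suppose that solutions starting ever closer to $\mathcal M$ reach a fixed small distance from it. At the first such times they form a minimizing sequence, after normalization. Being close to the compact set $\mathcal M$, this sequence has a nonzero weak limit without any translation. It therefore has a subsequence converging to $\mathcal M$, a contradiction.

**Verification of (14).** Let ζ be a normalized bump supported in an interval of length $R$. Equation (4), or direct calculation for α = 2, gives

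$$
\int Q[\zeta(\cdot-y)f]\,dy\le Q[f]+T[\zeta]\,\|f\|^2 .
$$

Hence there is a normalized $f_R$, supported in an interval of length $R$, with $Q[f_R]\le CR^{-\alpha}$. The constant does not depend on $V$.

*Case 1.* Since $\chi[f_R]\ge1/R$, we have $E[f_R]-E_0\le CR^{-\alpha}-G/(2R)$. This is negative for large $R$.

*Case 2.* Put $G_*=\inf_{N=1}2Q/\chi$, which is positive by (13). For $G>G_*$ we have $E_{\min}<E_0$. For $G<G_*$, every state has $E>E_0$, although $E_{\min}=E_0$.

At $G=G_T$, every state has $E\ge\int V|\psi|^2>0$. Contracting the optimizer of (6) to the origin gives $E\to0$. So $E_{\min}=0$ is not attained. Averaging the equation for Φ over the torus gives $E_0=\int W\Phi>0$, and hence $G_*<G_T$. For $G>G_T$, the same contraction gives $E_{\min}=-\infty$.

*Case 3.* For small $G$ we have $M>E_0$, so $E_{\min}\le E_0$. A minimizer would then obey $Q\le G\chi/2\le\alpha T$. Since $T\le Q+E_0$, this gives $T\le E_0/(1-\alpha)$, and χ is bounded independently of $G$. Equation (13) gives $1\le CG^{1/\alpha}\chi^{1/\alpha-1}$, which fails for small $G$.

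In a deep lattice, a trial function of width $1/B$ gives $E_0\le CB^\alpha$. Thus $\langle f_1,Hf_1\rangle\le CB^\alpha$. At least half of the norm of $f_1$ then lies where $V\le2CB^\alpha$. Within a unit interval this set has measure $O(1/B)$, so $\chi[f_1]\ge cB$.

Consequently $E[f_1]<E_0$ for $G>C/B$. For $G<cB^{\alpha-1}$, the barrier $(1-\alpha)M$ exceeds both $E_0$ and $T[f_1]$. This verifies (14).

*Case 4.* The mode $\psi_0$ has $E<E_0$ and $T\le E_0$. The remaining conditions in (14) hold for small $G$. ∎

## V. Conclusion

For α ≤ 1, the linear ground state of a bichromatic lattice never undergoes an AL transition. The fundamental solitons in this range therefore cannot be continuations of a localized linear ground state, and they need a finite nonlinearity. Above that threshold, the lattice stabilizes them against critical collapse at every depth and against supercritical collapse at large depth. A third deep sublattice removes the threshold.

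Results 1 and 3, cases 1 and 2 of Result 4, and the threshold in case 3 apply to the exact parameters of Ref. [3]. We have not computed the depth required by Result 2 or by the window in case 3. The ratio $\max\Phi/\min\Phi$ may be very large, so Result 1 is compatible with narrow, long-lived profiles in finite simulations.

The spectral type above $E_0$, the endpoint $G=G_*$, and the nonlinear stability of repulsive multipeak states are not settled here.

## Appendix: Localization in deep lattices

Here we prove existence and the upper bound in Result 2. Constants are independent of the depth $A$ and of the auxiliary parameter η.

**An auxiliary trap.** For $0<\eta\le A$, let ψ be the ground state of $H+\eta x^2$, with eigenvalue $E_\eta$. Put $Q_\eta[f]=\langle f,(H+\eta x^2-E_\eta)f\rangle$. A trial function of width $1/B$ gives $E_\eta\le CB^\alpha$.

The ground state is simple, even and positive. The form does not increase under $\hat f\mapsto|\hat f|$, so $u=\hat\psi$ is nonnegative too. It is strictly positive by the maximum principle, because the trap acts as $-\eta\partial_p^2$.

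We normalize $\int\psi=1$, so that $u\le u(0)=1$. With $h=\hat f/u$, the ground-state representation in momentum space gives

$$
Q_\eta[f]\ge\sum_j\frac{A_j}{8\pi}\int u(p)u(p+k_j)\,|h(p+k_j)-h(p)|^2dp . \tag{A1}
$$

Splitting $\|\hat f\|^2$ at $|p|=CB$ and using $T[f]\le Q_\eta[f]+E_\eta\|f\|^2$ gives

$$
\|f\|^2\le CB^{-\alpha}Q_\eta[f]+CB\|f\|_1^2 . \tag{A2}
$$

In particular, $\|\psi\|^2\le CB$.

Put $P=1+\max_jk_j$, $r=0.2/P$, and $\sigma(\eta)=\int_{|x|>r}\psi$. The function σ is continuous, because ψ depends continuously on η in the form norm, which controls the $L^1$ norm. At $\eta=A$,

$$
\sigma\le C\|x\psi\|\le C(E_\eta\|\psi\|^2/A)^{1/2}\le CB^{-1/2}.
$$

We will show that, for large $A$, $\sigma\le0.02$ implies $\sigma\le0.01$. By continuity, the estimates below then hold for all $\eta\in(0,A]$. So assume $\sigma\le0.02$, which gives $u\ge0.9$ on $[-P,P]$.

**A lower bound on shells.** Let $f\ge0$ be even and supported in $R\le|x|\le4R$, where $R\ge r/2$. Put $m=\int f$. We claim that

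$$
Q_\eta[f]\ge cA\,R^{-1-s}m^2 . \tag{A3}
$$

For $R\le2$ this follows from $V\ge cA$ on the support and $E_\eta=o(A)$.

For $R>2$ we use the transference theorem (Ref. [20], Chap. V). Under (3), it states that the numbers $k\cdot n$ with $|n|\le CL$ are $L^{-(d-1)}$-dense in $[0,1]$, for all $L\ge1$. So we can choose $\delta=k\cdot n\in[1/R,1.2/R]$ with $|n|\le CR^s$.

Let $I=[-0.05/R,0.05/R]$. For $p\in I$ and $x$ in the support of $f$, we have $\cos px\ge0.98$ and $\cos(p+\delta)x\le0.6$. Hence

$$
h(p)-h(p+\delta)\ge0.3\,m\qquad(p\in I).
$$

Join $0$ to $n$ by a shortest lattice path, which has at most $CR^s$ steps. Order the steps so that the running value of $k\cdot n$ moves toward zero whenever a step of the required sign remains. The values $p_i$ along the path then satisfy $p_i+I\subset[-P,P]$.

By (3), these values are mutually separated by at least $c/R$. So the intervals $p_i+I$ have bounded overlap. The Cauchy–Schwarz inequality along the path and (A1) give

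$$
\frac{c\,m^2}{R}\le\int_I|h(p+\delta)-h(p)|^2dp\le\frac{CR^s}{A}\,Q_\eta[f].
$$

This is (A3).

**An upper bound on shells.** Let $R_j=2^{j-2}r$. Choose an even partition of unity $\sum_{j\ge0}\zeta_j=1$, with $\zeta_0$ supported in $|x|\le r$. For $j\ge1$, let $\zeta_j$ be supported in $R_j\le|x|\le4R_j$, with slope at most $1/R_j$. Define

$$
m_j=\int\zeta_j\psi,\qquad X_j^2=m_j^2+\|\zeta_j\psi\|^2/B .
$$

All $X_j$ are bounded by a constant. For α < 2, the ground-state representation gives

$$
Q_\eta[\zeta_j\psi]=\frac12\iint J(x-y)\,[\zeta_j(x)-\zeta_j(y)]^2\,\psi(x)\psi(y)\,dx\,dy .
$$

Pairs with $|x-y|\ge R_j/2$ contribute at most $CR_j^{-1-\alpha}m_j$. The other pairs involve only shells with $|i-j|\le2$, and their kernel is at most $CR_j^{-2}|x-y|^{1-\alpha}$.

For $|x-y|\le1$ we estimate their contribution by $L^2$ norms. For $|x-y|>1$ we use $L^1$ norms and the inequality $\min(2,1+\alpha)\ge1+s$. The result is

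$$
Q_\eta[\zeta_j\psi]\le CR_j^{-1-\alpha}X_j+CBR_j^{-1-s}\sum_{|i-j|\le2}X_i^2 . \tag{A4}
$$

For α = 2, the same bound follows from $Q_\eta[\zeta_j\psi]=\tfrac12\int\zeta_j'^2\psi^2$.

**Closing the estimate.** Equations (A2) and (A3) give $X_j^2\le CB^{-1-\alpha}R_j^{1+s}Q_\eta[\zeta_j\psi]$. Together with (A4), this yields

$$
X_j\le\epsilon\Big(2^{-j(\alpha-s)}+\sum_{|i-j|\le2}X_i\Big),\qquad\epsilon=CB^{-\alpha/2},\quad j\ge1 .
$$

Multiply by $\min(2^{j(\alpha-s)},D)$ and take the supremum over $j\ge1$. For small ε the sum can be absorbed, apart from the bounded term $X_0$. Letting $D\to\infty$ gives

$$
X_j\le C\epsilon\,2^{-j(\alpha-s)},\qquad j\ge1 . \tag{A5}
$$

Since $\alpha>s$, we obtain $\sigma\le\sum_{j\ge1}m_j\le C\epsilon\le0.01$ for large $A$, as required.

Finally let $\eta\to0$, so that $E_\eta\to E_0$. The functions ψ are bounded in $H^{\alpha/2}$ and satisfy $\int_{|x|\le r}\psi\ge0.99$. A weak limit is therefore a nonzero, nonnegative eigenfunction of $H$ at $E_0$. It is positive by the Perron–Frobenius principle, and it inherits the tail bound from (A5). ∎
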